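\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ThA}{Theorem 6.3}
\newtheorem*{ThB}{Theorem 6.4}
\newtheorem*{ThC}{Theorem 6.5}
\numberwithin{equation}{section}

\newcommand{\ed}{\operatorname{e-dim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zi}{{\mathbb Z_{p^\infty}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\check\Gamma}

\begin{document}

\title[Hurewicz theorem without property C]
{Hurewicz theorem for extension dimension without property C}
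\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a cohomological criterion for the extension dimension of the domain of a closed mapping $f\colon X\to Y$ of paracompact spaces. With its help we remove property C from the Hurewicz theorem of Brodsky and Chigogidze. For mappings of compacta we find all countable complexes that can replace the finite complex in their theorem. We also show that if $f$ is perfect and $\ed(f^{-1}(y)\times Y)\le[L]$ for all $y\in Y$, then $\ed X\le[\Sigma L]$, with no restriction on the complex $L$ or on the dimensions of $X$ and $Y$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hurewicz, every mapping $f\colon X\to Y$ of compacta satisfies
\[ \dim X\le \dim Y+\sup\{\dim f^{-1}(y)\mid y\in Y\}. \]
Dranishnikov, Repov\v s and \v S\v cepin \cite{DRS} proposed to replace this sum by the dimension of a product. Theorems of this kind for extension dimension are proved in \cite{DRS}, \cite{LL}, \cite{ChV}, \cite{BC}. They require $X$ to be finite-dimensional or $Y$ to be a $C$-space. We remove this requirement from Theorem~3.1 of Brodsky and Chigogidze \cite{BC}.

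\begin{ThA}
Let $f\colon X\to Y$ be a closed surjection of paracompact spaces, $L$ a $CW$-complex, and $M$ a finite $CW$-complex with $\ed Y\le[M]$. Suppose that
\begin{equation}\tag{$*$}
\begin{gathered}
\ed(f^{-1}(y)\times Z)\le[L]\quad\text{for all $y\in Y$}\\
\text{and all compacta $Z$ with $\ed Z\le[M]$.}
\end{gathered}
\end{equation}
Then $\ed X\le[L]$.
\end{ThA}

Following Dydak \cite{Dy}, we write $\ed X\le[L]$ for a paracompact space $X$ if every mapping of a closed subset of $X$ to $L$ extends over $X$ up to homotopy. For metrizable and for compact spaces this is Dranishnikov's notion, which asks for an exact extension. In \cite{BC} the domain is a $k$-space, and the proof also uses that mappings into a cone extend from closed subsets of $Z\times X$. We assume instead that $X$ is paracompact.

One would like to test the fibers against the single space $Y$. Dranishnikov and Levin \cite{DL} showed that this is impossible already for covering dimension, where one dimension may be lost, but not more (see \cite[Theorem 2.12]{LL} for integral cohomological dimension). We prove that the loss is at most one suspension for all complexes and in all dimensions.

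\begin{ThB}
Let $f\colon X\to Y$ be a perfect surjection of paracompact spaces and $L$ a $CW$-complex with $\ed(f^{-1}(y)\times Y)\le[L]$ for all $y\in Y$. Then $\ed X\le[\Sigma L]$. If $Y$ is a compactum and $\dim_{\Z_p}Y=\dim_{\Zi}Y$ for all primes $p$, then $\ed X\le[L]$.
\end{ThB}

For comparison, the estimate of Levin and Lewis \cite[Theorem 5.2]{LL}, which holds for all compacta, gives here only $\ed(X\times I)\le[L*L]$.

Finally we determine how far the finiteness of $M$ can be relaxed. For an abelian group $G$ put $c_G(M)=\inf\{i\mid \widetilde H_i(M;G)\ne0\}$.

\begin{ThC}
For a connected countable $CW$-complex $M$ the following are equivalent.
\begin{itemize}
\item[(a)] For every $CW$-complex $L$ and every surjection of compacta $f\colon X\to Y$ with $\ed Y\le[M]$, condition $(*)$ implies $\ed X\le[L]$.
\item[(b)] No prime $p$ satisfies $c_{\Z_{(p)}}(M)<c_{\Z_p}(M)=c_{\Zi}(M)<\infty$.
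\end{itemize}
\end{ThC}

Condition (b) holds if the homology groups of $M$ are finitely generated, for example for $K(\Z,n)$. It fails for $K(\Zi,n)$ and for $S^3\vee K(\Q,2)$. For disconnected $M$ we have $\dim Y=0$, and (a) holds by Lemma~\ref{zero}.

The selection theorem of \cite{BC} is replaced here by Theorem~\ref{crit}. Dranishnikov \cite{D1} proved that for a finite-dimensional compactum $X$ and a simply connected $L$ the inequality $\ed X\le[L]$ is a condition on the cohomological dimensions of $X$. Theorem~\ref{crit} gives the same for the domain of any closed mapping whose base and fibers have extension dimension $\le[L]$, when $L$ is the suspension of a connected complex. Its proof rests on the localization theory of Bousfield and Dror Farjoun, which we apply in Section~\ref{S2}. Sections~\ref{S3} and~\ref{S5} provide the cohomological estimates and the examples.

Let us fix the notation. Paracompact spaces are Hausdorff and compacta are metrizable. A \emph{complex} is a nonempty space of the homotopy type of a $CW$-complex, and base points are nondegenerate. By a \emph{suspension} we mean the suspension of a connected complex. For $f\colon X\to Y$ and $A\subset X$ we put $X_y=f^{-1}(y)$ and $A_y=A\cap X_y$. The group $\Z_p$ is cyclic of order $p$.

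We use \v Cech cohomology. The inequality $\dim_GX\le n$ means that $H^j(X,A;G)=0$ for all $j>n$ and all closed $A$; for $n<0$ and $X\neq\emptyset$ it means that $G=0$. We put $\dim_Gf=\sup_y\dim_GX_y$. We denote by $\cC(X)$ the class of complexes $K$ with $\ed X\le[K]$, and by $\cC_h(X)$ the class of connected complexes $K$ with $\dim_{H_i(K)}X\le i$ for all $i\ge1$.

A \emph{model} is an open subset of a Banach space. Models are neighborhood extensors for paracompact spaces, and a mapping into a model extends if it extends up to homotopy (see \cite[Theorem 2.15]{Dy}). A simplicial complex $K$ with vertices in a set $V$ is homotopy equivalent to the model
\[ U(K)=\{x\in c_0(V)\mid \max x>0\text{ and }\{v\mid x_v=\max x\}\in K\}. \]
Indeed, $U(K)$ is covered by the convex open sets $\{\min_{v\in\sigma}x_v>\max(0,\sup_{v\notin\sigma}x_v)\}$, $\sigma\in K$, whose nerve is the barycentric subdivision of $K$.

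For a pair $(T,T')$ and a pointed complex $K$, let $\Map(T,T';K)$ be the Kan complex of mappings $(T,T')\times\Delta^j\to(K,*)$. We use the \emph{bridge theorem} \cite[Appendix 1]{MS}: for $T$ paracompact and $T'$ closed, $\pi_j\Map(T,T';K)$ is the direct limit of the $\pi_j\Map(N,N';K)$, where $N$ is the nerve of a locally finite open cover of $T$ and $N'$ is the nerve of its trace on $T'$.

\section{Extension theorems}\label{S2}

In this section $X$ is paracompact. The first two lemmas are variants of familiar facts, cf.\ \cite{Dy}.

\begin{lem}\label{fib}
Let $q\colon E\to B$ be a mapping of complexes whose homotopy fibers belong to $\cC(X)$. Then $E\in\cC(X)$ if and only if $B\in\cC(X)$. If $B$ is connected and $\Omega B\in\cC(X)$, then $B\in\cC(X)$ and $\Map(X,A;B)$ is connected for every closed $A\subset X$.
\end{lem}

\begin{proof}
Replace $E$ and $B$ by models, and then $E$ by the mapping path space, which is again a model. Now $q$ is a Hurewicz fibration over a metric space, so it has a regular lifting function. We show that for any $g\colon X\to B$ every lifting of $g$ over a closed set $A$ extends to a lifting over $X$. All assertions follow from this, the last ones by taking the path fibration.

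Extending successively over the members of a well-ordered locally finite closed cover, we may assume that $g(X)$ lies in a ball $D\subset B$. The model $q^{-1}(D)$ belongs to $\cC(X)$, so the given lifting extends to a mapping $s\colon X\to q^{-1}(D)$. The linear homotopy from $qs$ to $g$ is stationary on $A$. Its regular lifting ends in the required extension.
\end{proof}

In particular, for $n\ge0$ we have $\dim_GX\le n$ if and only if $K(G,n)\in\cC(X)$.

\begin{lem}\label{union}
If a simplicial complex $K$ is a union of subcomplexes $K_a$, all finite intersections of which belong to $\cC(X)$, then $K\in\cC(X)$. Hence $\cC(X)$ is closed under wedges, homotopy push-outs and telescopes.
\end{lem}

\begin{proof}
Given $g\colon A\to U(K)$, choose a locally finite closed cover $\{X_a\}$ of $X$ with $g(A\cap X_a)\subset U(K_a)$. We extend $g$ to a selection of the multivalued mapping $x\mapsto\bigcap\{U(K_a)\mid x\in X_a\}$. As in the previous proof, it suffices to do this on a closed set that meets only finitely many $X_a$. There we extend over the sets $\bigcap_{a\in\tau}X_a$ in order of decreasing cardinality of $\tau$, with values in $\bigcap_{a\in\tau}U(K_a)=U(\bigcap_{a\in\tau}K_a)$.
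\end{proof}

Let $W$ be a pointed connected complex. A complex $N$ is \emph{$W$-null} if $N\to\map(W,N)$ is a weak equivalence. The \emph{nullification} $K\to P_WK$ is the universal mapping to a $W$-null complex. It is obtained by repeatedly attaching cones over the $\Sigma^jW$, $j\ge0$. We say that $W$ \emph{kills} $K$ if $P_WK$ is contractible, or equivalently if every $W$-null complex is $K$-null. We need the following known facts, in which $K$ is connected.

\begin{itemize}
\item[(N1)] $W$ kills the homotopy fiber of $K\to P_WK$, and $P_W\Omega K\simeq\Omega P_{\Sigma W}K$ \cite[1.H, 3.A]{DF}.
\item[(N2)] The complexes killed by $W$ form the smallest class that contains $W$ and is closed under equivalences, pointed homotopy colimits and extensions by fibrations \cite{Ch}.
\item[(N3)] If $\Sigma W$ kills $K$, then $P_{\Sigma^2W}K$ is a weak product of Eilenberg--MacLane complexes (\cite{DFS}, building on \cite{B}; see also \cite[Chapter 4]{DF}).
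\item[(N4)] For an abelian group $H$ we have $P_WK(H,i)\simeq K(G,i)\times K(G',i+1)$ with abelian $G$ and $G'$ \cite[4.B]{DF}.
\end{itemize}

\begin{thm}\label{kill}
If $W\in\cC(X)$ and $W$ kills $K$, then $K\in\cC(X)$.
\end{thm}

\begin{proof}
Pointed homotopy colimits are built from wedges, homotopy push-outs and telescopes. Apply (N2) and Lemmas~\ref{fib} and~\ref{union}.
\end{proof}

\begin{lem}\label{hom}
Let $W\in\cC(X)\cup\cC_h(X)$ and $K$ be connected complexes. If every $W$-null $K(G,n)$ with abelian $G$ is $K$-null, for example if $W$ kills $K$, then $K\in\cC_h(X)$. In particular, the connected members of $\cC(X)$ belong to $\cC_h(X)$.
\end{lem}

\begin{proof}
The complex $K(G,n)$ is $W$-null if and only if $\Hom(\widetilde H_iW,G)=0$ for $i\le n$ and $\Ext(\widetilde H_iW,G)=0$ for $i<n$. So if $W\in\cC_h(X)$ we may replace it by $\bigvee_{i\ge1}K(H_iW,i)$, and we can assume that $W\in\cC(X)$. Apply (N4) to $H=H_i(K)$. Both factors are $W$-null, hence $K$-null, so
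\[ \Hom(H,G)=\Hom(H,G')=\Ext(H,G')=0. \]
Since $H_{i+1}K(H,i)$ is $0$ or $\Lambda^2H$, the nullification mapping of $K(H,i)$ is null-homotopic. Thus $W$ kills $K(H,i)$, and Theorem~\ref{kill} applies.
\end{proof}

A complex of abelian groups is quasi-isomorphic to its cohomology. Hence a homomorphism $\alpha\colon G\to G'$ gives, for the cohomology of a closed pair, a long exact sequence
\begin{equation}\label{les}
\cdots\to H^j(G')\to H^j(\operatorname{coker}\alpha)\oplus H^{j+1}(\ker\alpha)\to H^{j+1}(G)\to\cdots.
\end{equation}

\begin{lem}\label{groups}
The class of groups $G$ with $\dim_GX\le n$ is closed under direct sums, direct summands and tensoring with subrings of $\Q$. With a subring $R\subset\Q$ it contains all $R$-modules, and with $\Z_p$ all $p$-torsion groups. Moreover, $\dim_{\Z_p}X\le\dim_GX$ if $G\ne pG$, and $\dim_{\Z_p}X\le\dim_GX+1$ if $G$ has $p$-torsion.
\end{lem}

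\begin{proof}
The class is closed under summands, extensions and cokernels of monomorphisms by the coefficient sequence. It is closed under direct sums and limits of direct sequences by Lemma~\ref{union}, applied to weak products and telescopes of the $K(G,n)$. This gives the first two assertions. For the last one apply \eqref{les} to multiplication by $p$.
\end{proof}

\begin{lem}\label{desusp}
If $L\in\cC_h(X)$ is a suspension and $\Sigma^kL\in\cC(X)$ for some $k$, then $L\in\cC(X)$.
\end{lem}

\begin{proof}
By induction we may take $k=1$. By (N3), $N=P_{\Sigma L}L$ is a weak product of Eilenberg--MacLane complexes, so $\pi_iN$ is a direct summand of $H_iN$. Since $L$ kills $N$, we have $N\in\cC_h(X)$. Thus all factors of $N$ belong to $\cC(X)$, and so does $N$, the telescope of their finite products. The homotopy fiber of $L\to N$ is killed by $\Sigma L$. Apply Theorem~\ref{kill} and Lemma~\ref{fib}.
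\end{proof}

Let $K^{[m]}$ be the $m$-th Postnikov section of $K$, and let $K\langle m\rangle$ be the homotopy fiber of $K\to K^{[m]}$. Call $K$ a \emph{$(p,n)$-complex} if it is an $(n-1)$-connected suspension, $\widetilde H_*(K)$ is annihilated by $p$, and $H_n(K)\ne0$. The first half of the next proof is due to Bousfield \cite[\S7]{B}.

\begin{lem}\label{covers}
Let $K\in\cC(X)$ be a $(p,n)$-complex and let $\dim_{\Z_p}X\le d$, where $d\ge1$. Then $\pi_i\Map(X,A;K\langle m\rangle)=0$ for all closed $A\subset X$, $m\ge n-1$ and $i\le m-d$.
\end{lem}

\begin{proof}
We show by induction that $\Sigma^kK$ kills $K\langle n+k-1\rangle$. This is clear for $k=0$. If it holds for $k$, then $N=P_{\Sigma^{k+1}K}K\langle n+k-1\rangle$ is a weak product of Eilenberg--MacLane complexes by (N3). It is obtained by attaching cones over $(n+k)$-connected $\Z[1/p]$-acyclic complexes. Hence its homotopy groups are $p$-torsion, and the nullification does not change $\pi_j$ for $j\le n+k$. For $j>n+k$ the factor $K(\pi_jN,j)$ is $\Sigma^{k+1}K$-null, so $\Hom(H_nK,\pi_jN)=0$ and $\pi_jN=0$. Thus the homotopy fiber of the nullification is $K\langle n+k\rangle$, and (N1) completes the induction.

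Fix $j$. By (N1), $K$ kills $\Omega^j(K\langle m\rangle)$ for large $m$, so this complex belongs to $\cC(X)$. The fibrations
\[ \Omega^j(K\langle m+1\rangle)\to\Omega^j(K\langle m\rangle)\to K(\pi_{m+1}K,m+1-j) \]
and Lemma~\ref{groups} show by descending induction that it belongs to $\cC(X)$ whenever $m+1-j\ge d$. Take $j=i+1$ and apply Lemma~\ref{fib} to $B=\Omega^i(K\langle m\rangle)$.
\end{proof}

\section{Cohomological dimension}\label{S3}

Our reference for sheaves is \cite{G}. On a paracompact space the \v Cech cohomology of a presheaf is the cohomology of the associated sheaf.

\begin{lem}\label{presheaf}
Let $\mathcal A$ be a presheaf of abelian groups on a paracompact space $Y$ and let $d\ge0$. If $\dim_{\mathcal A(V)}Y\le d$ for all open $V$, then $H^s(Y;\mathcal A)=0$ for $s>d$.
\end{lem}

\begin{proof}
Take a cocycle on a locally finite open cover $\{U_a\}$. For a nonempty set $V$ let $V^*$ be the intersection of all $U_a$ containing $V$, or $Y$ if there are none. The cocycle lifts to the presheaf $V\mapsto\mathcal A(V^*)$, so it suffices to treat the associated sheaf $\mathcal B$. This sheaf is constant, with stalk $\mathcal A(\{y\}^*)$, on the locally closed set of points that lie in exactly the same $U_a$ as $y$.

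Every point has a closed neighborhood $B$ meeting finitely many such sets. There $\mathcal B$ has a finite filtration whose quotients are constant sheaves on locally closed sets, extended by zero. By the hypothesis, $H^s(B,C;\mathcal B)=0$ for $s>d$ and all closed $C\subset B$. So the sheaf of $d$-cocycles in the canonical flabby resolution of $\mathcal B$ is soft on $B$. Softness is a local property \cite[II.3.4.1]{G}, hence $\mathcal B$ has a soft resolution of length $d$.
\end{proof}

By Lemma~\ref{groups}, the conclusion holds for all sheaves of $R$-modules if $R\subset\Q$ and $\dim_RY\le d$. It also holds for a sheaf with torsion stalks if $\dim_{\Z_p}Y\le d$ for all primes $p$ occurring in the stalks: use the presheaf of its sections of finite order.

For a closed surjection $f\colon X\to Y$ of paracompact spaces and a closed $A\subset X$ we have the Leray spectral sequence
\begin{equation}\label{leray}
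H^s(Y;\cH^t)\Rightarrow H^{s+t}(X,A;G),\qquad \cH^t_y=H^t(X_y,A_y;G).
\end{equation}
For a compact pair $(Z,C)$ and a closed pair $(T,T')$ of paracompact spaces, the direct image under $T\times Z\to T$ is a constant complex, and this gives the K\"unneth formula
\begin{equation}\label{kun}
H^j((T,T')\times(Z,C);G)\cong\bigoplus_tH^{j-t}(T,T';H^t(Z,C;G)).
\end{equation}

\begin{lem}\label{closed}
A closed surjection $f\colon X\to Y$ of paracompact spaces satisfies $\dim_GX\le\dim_\Z Y+\dim_Gf$. If $G$ is a $p$-torsion group, then $\dim_GX\le\dim_{\Z_p}Y+\dim_Gf$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{leray} and Lemma~\ref{presheaf}. Let $G$ be $p$-torsion. The fibers need not be compact, so $\cH^t$ may differ from its torsion subsheaf $\mathcal T$. The latter is $p$-torsion, and it suffices to show that $\cH^t/\mathcal T$ is soft.

A germ of $\cH^t$ is represented by a cocycle on a locally finite open cover of $f^{-1}(B)$, where $B$ is a closed neighborhood. Choose a continuous $\lambda\colon f^{-1}(B)\to[1,\infty)$ such that $\lambda(x)$ bounds the orders of the values of the cocycle on the intersections containing $x$. The cocycle has finite order on $X_y$ unless $y$ lies in the closed set $S=\bigcap_r f(\{\lambda\ge r\})$. For every continuous $\varphi\colon B\to I$ the set
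\[ S\cap\{\varphi>0\}=S\cap f(\{x\mid\lambda(x)\varphi(f(x))\ge1\}) \]
is both open and closed in $S$. Therefore $\dim S\le0$.

Now extend a section of $\cH^t/\mathcal T$ from a closed set $C$ to a closed neighborhood $B$ of $C$. Its support is paracompact and locally zero-dimensional, hence zero-dimensional. Choose a relatively clopen part of the support that lies in the interior of $B$ and contains all points of the support in $C$. Keeping the section on this part and making it zero elsewhere, we get an extension over $Y$.
\end{proof}

\begin{lem}\label{perfect}
Let $f\colon X\to Y$ be a perfect surjection of paracompact spaces with $\dim_G(X_y\times Y)\le n$ for all $y$. Then $\dim_GX\le n+1$. If $Y$ is a compactum and $\dim_{\Z_p}Y=\dim_\Zi Y$ for all $p$, then $\dim_GX\le n$.
\end{lem}

\begin{proof}
Put $\cH=\cH^t$ and $m=n-t$. By \eqref{kun}, $\dim_HY\le m$ for every stalk $H$ of $\cH$, so $\cH=0$ if $m<0$. Let $m\ge0$. We apply Lemmas~\ref{groups} and~\ref{presheaf} to the exact sequence
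\[ 0\to\mathcal T\to\cH\to\cH\otimes\Q\to\cH\otimes\Q/\Z\to0. \]
If $p$ occurs in $\mathcal T$, then $\dim_{\Z_p}Y\le m+1$. If $\cH\otimes\Q\ne0$, then $\dim_\Q Y\le m$. If $p$ occurs in the last sheaf, then some stalk $H$ is not $p$-divisible and $\dim_{\Z_p}Y\le m$. Hence $H^s(Y;\cH)=0$ for $s>m+1$, and \eqref{leray} gives the first assertion.

For the second, note that a stalk with $p$-torsion either is not $p$-divisible or has a summand $\Zi$. In both cases $\dim_{\Z_p}Y\le m$, so $\mathcal T$ has no cohomology above $m$. Let $R$ be obtained from $\Z$ by inverting the primes with $\dim_{\Z_{(p)}}Y>m$. By Bockstein's theorem (see \cite{D2}), $\dim_{\Z_{(p)}}Y\le\dim_HY$ if $H$ modulo torsion is not $p$-divisible. So $\cH/\mathcal T$ is a sheaf of $R$-modules. The same theorem gives $\dim_RY\le m$ if $R\ne\Q$. If $R=\Q$, this inequality holds unless $\cH=\mathcal T$. Thus $H^s(Y;\cH)=0$ for $s>m$.
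\end{proof}

\section{Cohomological criterion}

The next lemma is the main step. We approximate $X$ by spaces glued from products of closed subsets of $Y$ with simplices. Mappings of such a space to $K$ are controlled by the Postnikov tower of $K$, by Lemma~\ref{covers} applied to $Y$. Only finitely many obstructions then remain, and they vanish on a finer approximation.

\begin{lem}\label{core}
Let $f\colon X\to Y$ be a closed surjection of paracompact spaces and $K$ a $(p,n)$-complex, where $n\ge2d+6$ and $d\ge1$. If $Y$ and all fibers of $f$ have $\ed\le[K]$ and $\dim_{\Z_p}\le d$, then $\ed X\le[K]$.
\end{lem}

\begin{proof}
Fix $r\ge1$ and put $F=\map_*(S^2\cup_{p^r}e^3,K)$. For any pair, $\Map(T,T';F)$ is the homotopy fiber of the $p^r$-th power mapping of $\Omega^2\Map(T,T';K)$. So its homotopy groups are annihilated by $p^{2r}$. Let $A\subset X$ be closed. Lemma~\ref{covers} with $m=n-1$ gives
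\begin{equation}\label{fibers}
\pi_j\Map(X_y,A_y;F)=0\qquad\text{for } j\le d+2.
\end{equation}

\emph{Claim.} $\pi_2\Map(X,A;F)=0$.

\smallskip
Granting this, replace $F$ by a model. Restriction from $X$ to $A$ is then a Kan fibration, and its exact sequence shows that $[X,\Omega^3F]\to[A,\Omega^3F]$ is onto. Thus $\Omega^3F\in\cC(X)$. This complex is the homotopy fiber of the $p^r$-th power mapping of $\Omega^5K$. Since $\pi_*K$ is $p$-torsion, the telescope of these fibers over $r$ is equivalent to $\Omega^5K$. Hence $\Omega^5K\in\cC(X)$, and $K\in\cC(X)$ by Lemma~\ref{fib}. We prove the claim in four steps.

\smallskip
\emph{Step 1. \v Cech sections.} For a presheaf $\cP$ of pointed Kan complexes on $Y$ with $\cP(\emptyset)=*$ put, following Thomason \cite[\S1]{T},
\[ \cG\cP=\varinjlim_{\{U_y\}}\ \holim_\tau\cP(U_\tau). \]
Here $\{U_y\}$ runs over the families of open neighborhoods $U_y\ni y$, $y\in Y$, ordered by termwise inclusion; $\tau$ runs over the nonempty finite subsets of $Y$; and $U_\tau=\bigcap_{y\in\tau}U_y$. The functor $\cG$ preserves sectionwise weak equivalences and fiber sequences. On a presheaf of complexes $K(\mathcal A(V),m)$ it has homotopy groups $\pi_i=H^{m-i}(Y;\mathcal A)$ \cite[XI.7]{BK}. So the sectionwise Moore--Postnikov tower gives, for $i,m\ge2$, exact sequences
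\begin{equation}\label{tower}
\begin{split}
H^{m-i}(Y;\pi_m\cP)\to\pi_i\cG\cP^{[m]}&\to\pi_i\cG\cP^{[m-1]}\\
&\to H^{m-i+1}(Y;\pi_m\cP),
\end{split}
\end{equation}
and $\pi_i\cG\cP^{[1]}=0$.

\smallskip
\emph{Step 2. Approximations of $X$.} Let $\omega$ be a locally finite open cover of $X$ with nerve $N$ and canonical mapping $\kappa\colon X\to N$. For a simplex $\sigma$ of $N$ let $W_\sigma$ be the corresponding intersection. The sets $Y_\sigma=f(\overline{W_\sigma})$ and $Y'_\sigma=f(\overline{W_\sigma\cap A})$ are closed. Put
\[ T=\bigcup_\sigma Y_\sigma\times\sigma,\qquad T'=\bigcup_\sigma Y'_\sigma\times\sigma, \]
where $T\subset Y\times N$ has the quotient topology from $\coprod Y_\sigma\times\sigma$. The mapping $(f,\kappa)\colon(X,A)\to(T,T')$ is continuous, since it is so on each member of the locally finite closed cover $\{\overline{W_\sigma}\cap\kappa^{-1}(\sigma)\}$.

For an open $V\subset Y$ let $(T_V,T'_V)$ be the part of $(T,T')$ over $V$. Let $N_V$ and $N'_V$ be the nerves of the traces of $\omega$ on $f^{-1}(V)$ and on $A\cap f^{-1}(V)$. The projection to $N$ takes $(T_V,T'_V)$ to $(N_V,N'_V)$. So we have a morphism $\cN_\omega\to\cE$ of the presheaves
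\[ \cN_\omega(V)=\Map(N_V,N'_V;F),\qquad\cE(V)=\Map(T_V,T'_V;F), \]
and $\kappa^*\colon\cN_\omega(Y)\to\Map(X,A;F)$ factors through $\cE(Y)$.

\smallskip
\emph{Step 3. The homomorphism $\pi_2\cE(Y)\to\pi_2\cG\cE^{[d+2]}$ is injective.} This is a version of the usual comparison of a sheaf with its Postnikov tower, cf.\ \cite[\S7.2]{Lu}. Define $F_m$ and $\cE_m$ as $F$ and $\cE$, with $K^{[m]}$ in place of $K$. For a closed pair $(B,C)$ in $Y$, the homotopy fiber of $\Map(B,C;K)\to\Map(B,C;K^{[m]})$ over the base point is $(m-d)$-connected for large $m$, by Lemma~\ref{covers}. Hence
\[ \Map(B,C;F)\to\holim_m\Map(B,C;F_m) \]
is a weak equivalence. A mapping of $T$ is a family of mappings of the $Y_\sigma\times\sigma$ which agree along faces. Therefore $\Map(T,T';F)$ is, naturally in $F$, the homotopy limit of the $\Map(Y_\sigma,Y'_\sigma;F)$ over the simplices of $N$. Homotopy limits commute, so $\cE(Y)\to\holim_m\cE_m(Y)$ is a weak equivalence.

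Every open cover of $Y$ is numerable. So the projection of the homotopy colimit of the $T_{U_\tau}$ to $T$ is a fiberwise homotopy equivalence over $T$ \cite[\S4]{S}, and $\cE_m(Y)\to\cG\cE_m$ is a weak equivalence. So is $\cG\cE_m\to\cG\cE_m^{[m]}$, because $\cE_m(V)$ has no homotopy above degree $m$. It follows that the composition
\[ \cE(Y)\to\holim_m\cG\cE^{[m]}\to\holim_m\cG\cE_m^{[m]} \]
is a weak equivalence, and its first arrow is injective on $\pi_2$.

The groups $\pi_m\cE(V)$ are $p$-torsion, so $H^s(Y;\pi_m\cE)=0$ for $s>d$ by Lemma~\ref{presheaf}. By \eqref{tower} the tower $\pi_i\cG\cE^{[m]}$ is constant for $m\ge d+i$. Milnor's exact sequence now identifies $\pi_2\holim_m\cG\cE^{[m]}$ with $\pi_2\cG\cE^{[d+2]}$.

\smallskip
\emph{Step 4. Refining the cover.} A refinement $\omega'$ of $\omega$, with a choice of refinement mapping, gives a morphism $\cN_\omega\to\cN_{\omega'}$. We show that for $2\le m\le d+2$ each class in $H^s(Y;\pi_m\cN_\omega)$ vanishes under some such morphism.

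Represent the class by a cocycle $\{c_\tau\}$ on a locally finite open cover $\{U_a\}$, and take an open cover $\{U'_a\}$ with $\overline{U'_a}\subset U_a$. For $y\in Y$ let $J_y$ be the finite set of indices $a$ with $y\in\overline{U'_a}$. For $\tau\subset J_y$ regard $c_\tau\kappa$ as a mapping of $f^{-1}(U_\tau)$ to a model of $\Omega^mF$. By \eqref{fibers} it is null-homotopic on $X_y$ relative to $A_y$. The null-homotopy extends, relative to $A$, over a neighborhood of $X_y$. Since $f$ is closed, $y$ has an open neighborhood $V_y$ such that
\begin{itemize}
\item $V_y$ lies in some $U'_{a(y)}$ and misses the $U'_a$ with $a\notin J_y$;
\item for all $\tau\subset J_y$ we have $\overline{V_y}\subset U_\tau$, and $c_\tau\kappa$ is null-homotopic on $f^{-1}(\overline{V_y})$ relative to $A$.
\end{itemize}
Let $\{O_b\}$ be a locally finite open cover of $Y$ with $O_b\subset V_{y(b)}$. By the bridge theorem, $f^{-1}(\overline{O_b})$ has an open cover $\omega_b$ refining $\omega$ on whose pair of nerves all $c_\tau$ with $\tau\subset J_{y(b)}$ vanish. The closed sets $f^{-1}(\overline{O_b})$ form a locally finite family. So $\omega$ has a locally finite open refinement $\omega'$ whose trace on each $f^{-1}(\overline{O_b})$ refines $\omega_b$. Any two refinement mappings are contiguous, hence $c_\tau$ vanishes in $\pi_m\cN_{\omega'}(O_b)$ for $\tau\subset J_{y(b)}$.

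Restrict the cocycle to $\{O_b\}$ by means of $b\mapsto a(y(b))$. If $O_{b_0}\cap\dots\cap O_{b_s}\ne\emptyset$, then all $a(y(b_k))$ belong to $J_{y(b_0)}$. So the restricted cocycle becomes zero in $\pi_m\cN_{\omega'}$, as required.

Now let $\varphi\in\pi_2\Map(X,A;F)$. By the bridge theorem it comes from some $\psi\in\pi_2\cN_\omega(Y)$. Applying \eqref{tower} for $m=2,\dots,d+2$ and refining $\omega$ each time, we make the image of $\psi$ in $\pi_2\cG\cN_\omega^{[d+2]}$ zero. By Step~3 for this last cover, $\psi$ vanishes in $\pi_2\cE(Y)$. Hence $\varphi=0$.
\end{proof}

\begin{thm}\label{crit}
Let $f\colon X\to Y$ be a closed surjection of paracompact spaces and $L$ the suspension of a connected complex. Suppose that $\ed Y\le[L]$ and $\ed f^{-1}(y)\le[L]$ for all $y\in Y$. Then $\ed X\le[L]$ if and only if $\dim_{H_i(L)}X\le i$ for all $i\ge1$.
\end{thm}

\begin{proof}
Necessity is contained in Lemma~\ref{hom}. Let $L\in\cC_h(X)$. Put $L_p=L\wedge(S^1\cup_pe^2)$ for a prime $p$, and $L_0=L\wedge S^2_\Q$, where $S^2_\Q$ is the rational sphere. These suspensions are killed by $L$, so they belong to $\cC(Y)$, to all $\cC(X_y)$, and to $\cC_h(X)$.

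The groups $\widetilde H_i(L_p)=\widetilde H_{i-1}(L;\Z_p)$ are annihilated by $p$. If they all vanish, $L_p$ is contractible. Otherwise let $d$ be the least degree of a nonzero one. Then $Y$ and the fibers have $\dim_{\Z_p}\le d$, and Lemma~\ref{core} gives $\Sigma^{d+6}L_p\in\cC(X)$. By Lemma~\ref{desusp}, $L_p\in\cC(X)$.

The complex $L_0$ is a wedge of rational spheres $S^i_\Q$ with $i\ge\dim_\Q X$. Each has at most two nonzero homotopy groups, equal to $\Q$ and in degrees $\ge i$. So $L_0\in\cC(X)$ by Lemmas~\ref{fib} and~\ref{union}.

Thus $W=L_0\vee\bigvee_pL_p\in\cC(X)$. Let $N$ be $W$-null and let $j\ge2$. The group $\pi_j\map_*(L,N)$ is uniquely $p$-divisible because $N$ is $L_p$-null. It receives no nonzero homomorphism from $\Q$ because $N$ is $L_0$-null. So it is zero, and $N$ is $\Sigma^2L$-null. Hence $W$ kills $\Sigma^2L$, and we conclude by Theorem~\ref{kill} and Lemma~\ref{desusp}.
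\end{proof}

\begin{cor}\label{loop}
Let $f\colon X\to Y$ be a closed surjection of paracompact spaces and let $L\in\cC_h(X)$ be simply connected. If $\Omega L$ belongs to $\cC(Y)$ and to all $\cC(X_y)$, then $\ed X\le[L]$.
\end{cor}

\begin{proof}
The lowest nonzero group $\widetilde H^t(\Omega L;G)$ embeds in $H^{t+1}(L;G)$ by transgression. So every $L$-null $K(G,n)$ is $\Sigma\Omega L$-null, and $\Sigma\Omega L\in\cC_h(X)$ by Lemma~\ref{hom}. Since $\Omega L$ kills $\Sigma\Omega L$, Theorem~\ref{crit} gives $\Sigma\Omega L\in\cC(X)$. Finally, $\Sigma\Omega L$ kills $L$ by (N1).
\end{proof}

\section{Test compacta}\label{S5}

In this section $M$ is a connected countable simplicial complex. We use Dranishnikov's method of resolving extension problems \cite{D2}. To keep all pairs triangulable, we work with compact semialgebraic sets and semialgebraic mappings.

A \emph{problem} on such a set $P$ is a mapping of $P$ to the cone over a finite subcomplex $M'\subset M$. It is \emph{solved} on a space $T$ mapping to $P$ if the induced mapping of the preimage of $M'$ in $T$ extends to a mapping $T\to M$. It is solved on its \emph{resolution} $P'\to P$, the pull-back of $M'\times I\to\operatorname{cone}M'$. If $S\subset P$ is the preimage of the vertex, then $P$ is the homotopy push-out of $S\leftarrow S\times M'\subset P'$. So there is an exact sequence
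\begin{equation}\label{res}
H_k(P';G)\to H_k(P;G)\to H_{k-1}(C_*(S)\otimes\widetilde C_*(M');G).
\end{equation}
It is natural under enlarging $M'$, which does not change $S$.

On each $P$ fix a triangulation, and list the countably many problems that are simplicial on an iterated barycentric subdivision. Let $Z$ be the limit of a sequence $P_0\leftarrow P_1\leftarrow\cdots$. Every mapping of a closed subset of $Z$ to $M$ is homotopic to a restriction of one induced by a listed problem. So $\ed Z\le[M]$ if every listed problem on every $P_n$ is solved on a later term. By a diagonal enumeration we arrange this, resolving one problem at a time.

If $M$ is finite and rationally acyclic and we also multiply by $I$ at each step, starting from a point, then $Z$ has a mapping onto the Hilbert cube with rationally acyclic fibers. Such a mapping is essential, so $Z$ is not a $C$-space. Thus property C is a real restriction in the theorem of \cite{BC}.

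\begin{lem}\label{test}
Let $P_0$ be a finite polyhedron and $z_0\in H_k(P_0;G)$, where $k\le c_G(M)$. There are an inverse sequence $\{P_n\}$ with $\ed\varprojlim P_n\le[M]$ and classes $z_n\in H_k(P_n;G)$ such that $z_{n+1}\mapsto z_n$.
\end{lem}

\begin{proof}
The last group in \eqref{res} is zero when $M'$ is replaced by $M$. So at each step the class lifts if $M'$ is taken large enough.
\end{proof}

\begin{lem}\label{order}
Let $M$ be finite. If $K\in\cC(Z)$ for all compacta $Z$ with $\ed Z\le[M]$, then $M$ kills $K$.
\end{lem}

\begin{proof}
Taking $Z=I$ we see that $K$ is connected. By (N1), Theorem~\ref{kill} and Lemma~\ref{fib}, $N=P_MK$ also belongs to all these $\cC(Z)$. Let $g\colon S^k\to N$. Construct $Z=\varprojlim P_n$ from $P_0=D^{k+1}$, always with $M'=M$, and let $Q_n\subset P_n$ be the preimage of $S^k$. Since $N$ is $M$-null, the homotopy push-outs above show that $P_n\to D^{k+1}$ and $Q_n\to S^k$ induce bijections on homotopy classes of mappings to $N$. The mapping induced by $g$ on $\varprojlim Q_n$ extends over $Z$. So for some $n$ the mapping induced on $Q_n$ extends over $P_n$. Hence $g$ is null-homotopic, and $N$ is contractible.
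\end{proof}

The next lemma produces mappings of the kind discovered in \cite{DL}, over a base of prescribed extension dimension. Our construction is different from theirs and uses fiberwise joins.

\begin{lem}\label{exotic}
For every prime $p$ and every integer $m$ with $1\le m\le c_{\Z_p}(M)$ there is a surjection of compacta $f\colon X\to Y$ with
\[ \ed Y\le[M],\qquad\dim_{\Z_p}f\le1,\qquad\dim_\Zi X\ge m+1. \]
\end{lem}

\begin{proof}
Write $C_*(g)$ and $H_*(g)$ for the relative chains and homology of a mapping $g$. We construct an inverse sequence of surjections $f_n\colon X_n\to Y_n$ with $\Z[1/p]$-acyclic fibers, and compatible classes $w_n\in H_{m+2}(f_n)$. Let $X_0=S^{m+1}\cup_pe^{m+2}$, let $Y_0$ be a point, and let $w_0$ generate $H_{m+2}(f_0)=H_{m+1}(X_0)=\Z_p$. We alternate steps of two kinds.

In a step of the first kind, $Y_{n+1}\to Y_n$ is the resolution of a problem for $M$, and $f_{n+1}$ is the pull-back of $f_n$. Let $g$ be the restriction of $f_n$ over $S$. Comparing the two homotopy push-outs, we see as in \eqref{res} that the obstruction to lifting $w_n$ lies in $H_{m+1}(C_*(g)\otimes\widetilde C_*(M'))$. The fibers of $g$ are connected and $\Z[1/p]$-acyclic. By the Vietoris--Begle theorem the $H_j(g)$ are finite $p$-groups, and they vanish for $j\le1$. As $\widetilde H_i(M;\Z_p)=0$ for $i<m$, the obstruction vanishes for large $M'$.

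In a step of the second kind we take a problem on $X_n$ for the complex $K=S^1\cup_pe^2$, and its resolution $X'\to X_n$, whose fibers are points or copies of $K$. Let $X_{n+1}$ be the fiberwise join of $k+1$ copies of $X'$ over $X_n$. It is semialgebraic: if $X'\subset\mathbb R^a$, it consists of the points $(x,t,t_0x_0,\dots,t_kx_k)$ with $t\in\Delta^k$ and all $x_i\in X'$ lying over $x$. Put $Y_{n+1}=Y_n\times\Delta^k$, and let $f_{n+1}$ send such a point to $(f_n(x),t)$.

The fiber of $f_{n+1}$ over $(y,t)$ is the part over $f_n^{-1}(y)$ of a fiber product of one or more copies of $X'$. It maps to $X'$, so the problem is solved on it. It maps onto $f_n^{-1}(y)$ with points or powers of $K$ as fibers, so it is $\Z[1/p]$-acyclic. The fibers of $X_{n+1}\to X_n$ are $(k-1)$-connected, and $Y_{n+1}\to Y_n$ is a homotopy equivalence. Hence $w_n$ lifts if $k$ is large.

Treat in this way all listed problems for $M$ on the $Y_n$ and for $K$ on the $X_n$, and let $f$ be the limit. Then $\ed Y\le[M]$, and all fibers have $\ed\le[K]$, hence $\dim_{\Z_p}\le1$. The boundaries of the $w_n$ show that all $H_{m+1}(X_n)\to H_{m+1}(X_0)$ are onto. So $H^{m+1}(X_0;\Zi)\ne0$ embeds in $H^{m+1}(X;\Zi)$.
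\end{proof}

\section{Hurewicz theorem}

We first treat the zero-dimensional cases. For compacta the second of them is due to Dranishnikov and Uspenskij \cite{DU}.

\begin{lem}\label{zero}
Let $f\colon X\to Y$ be a closed surjection of paracompact spaces. Then $L\in\cC(X)$ in each of the following cases:
\begin{itemize}
\item[(i)] $\dim Y=0$ and $L\in\cC(X_y)$ for all $y$;
\item[(ii)] $L\in\cC(Y)$ and $\dim X_y=0$ for all $y$.
\end{itemize}
\end{lem}

\begin{proof}
Let $L$ be a model and let $g\colon A\to L$, with $A\subset X$ closed. In case (i), $g$ extends over $A\cup X_y$, and hence over $A\cup f^{-1}(V_y)$ for a neighborhood $V_y$ of $y$. Refine $\{V_y\}$ by a disjoint open cover and combine the extensions.

In case (ii), choose an open cover $\omega$ of $X$ such that $g$ factors up to homotopy through the nerve of its trace on $A$. Each fiber is the union of a discrete closed family refining $\omega$, and $X$ is collectionwise normal. Since $f$ is closed, $Y$ has a locally finite open cover $\{V_a\}$ such that each $f^{-1}(V_a)$ is a disjoint union of open sets $O_{ab}$ refining $\omega$. After shrinking the $V_a$, the cover $\{O_{ab}\}$ is locally finite. Let $N$ and $N'$ be the nerves of $\{V_a\}$ and $\{O_{ab}\}$. The projection $\pi\colon N'\to N$ is injective on simplices, and a canonical mapping $\lambda\colon Y\to N$ lifts to a canonical mapping $\kappa\colon X\to N'$ with $\pi\kappa=\lambda f$. We may assume that $g=\gamma\kappa|_A$, where $\gamma$ is defined on a subcomplex $N''\subset N'$.

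By induction on the dimension of simplices $\sigma$ of $N'$ define mappings $h_\sigma\colon\lambda^{-1}(\pi\sigma)\to L$ extending those given for the faces of $\sigma$. For $\sigma\subset N''$ take $h_\sigma=\gamma(\pi|_\sigma)^{-1}\lambda$; for the other simplices use $L\in\cC(Y)$. The mapping equal to $h_\sigma f$ on each $\kappa^{-1}(\sigma)$ is a continuous extension of $g$.
\end{proof}

\begin{lem}\label{arc}
Let $Z$ be compact and let $T$ be paracompact with $\dim T>0$. If $L\in\cC(Z\times T)$, then $\Omega L\in\cC(Z)$.
\end{lem}

\begin{proof}
Let $L$ be a model. Take disjoint closed sets $T_0,T_1\subset T$ that no clopen set separates, and $\varphi\colon T\to I$ with $\varphi(T_i)=i$. Let $C\subset Z$ be closed and $g\colon C\to\Omega L$; write $g_t(c)=g(c)(t)$. The mapping $(c,x)\mapsto g_{\varphi(x)}(c)$ extends to a mapping $Z\times T\to L$ that takes $Z\times(T_0\cup T_1)$ to the base point. Together with $\varphi$ it gives a mapping of $T$ to
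\[ E=\{(h,t)\in\map(Z,L)\times I\mid h|_C=g_t\} \]
that takes $T_i$ to $(*,i)$. Subtracting an extension of the homotopy $g_t$ to the ambient Banach space, we identify $E$ with an open subset of the product of a Banach space and $I$. So the path components of $E$ are clopen, and there is a path from $(*,0)$ to $(*,1)$. It defines a mapping $Z\to\Omega L$ that agrees with $g$ on $C$ up to reparametrization of loops, and hence up to homotopy.
\end{proof}

\begin{thm}\label{main}
Let $f\colon X\to Y$ be a closed surjection of paracompact spaces, $L$ a $CW$-complex, and $M$ a finite $CW$-complex with $\ed Y\le[M]$. If $(*)$ holds, then $\ed X\le[L]$.
\end{thm}

\begin{proof}
If $M$ is disconnected, then $\dim Y=0$ and Lemma~\ref{zero}(i) applies. Let $M$ be connected. By Lemma~\ref{order} it kills $L$, so $L\in\cC(Y)$. By Lemma~\ref{zero}(ii) we may assume that some fiber has positive dimension. Then $M$ kills $\Omega L$, by Lemmas~\ref{arc} and~\ref{order}. Hence $L$ is simply connected and $\Omega L\in\cC(Y)$. Taking $Z=I$ in $(*)$ we get $\Omega L\in\cC(X_y)$ for all $y$. By Corollary~\ref{loop} it remains to show that $\dim_GX\le n$ for $G=H_n(L)$, $n\ge1$.

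Let $R$ be a subring of $\Q$ and $k$ an integer with $1\le k\le c_R(M)$. Apply Lemma~\ref{test} to the fundamental class in $H_k(S^k;R)$, and let $Z$ be the limit. Evaluation on the $z_n$ shows that $G\otimes R$ is a direct summand of $H^k(Z;G\otimes R)$. By $(*)$ and Lemmas~\ref{hom} and~\ref{groups} we have $\dim_{G\otimes R}(X_y\times Z)\le n$. So \eqref{kun} gives
\begin{equation}\label{est}
\dim_{G\otimes R}f\le n-k.
\end{equation}

Put $m_0=c_\Q(M)$ and $m_p=c_{\Z_{(p)}}(M)$. The homology of $M$ is finitely generated, so $\dim_\Z Y\le m_0$ and $\dim_{\Z_p}Y\le m_p$ by the same two lemmas. Let $\ell$ be the set of primes with $m_p<m_0$, and let $R=\Z[1/p:p\in\ell]$. Then $c_R(M)=m_0$. If $m_0=\infty$, then \eqref{est} gives $G\otimes R=0$. Otherwise we use \eqref{est} and Lemma~\ref{closed}. In both cases $\dim_{G\otimes R}X\le n$.

For $p\in\ell$ let $T_p$ be the $p$-torsion subgroup of $G$ and let $D_p=G\otimes\Zi$. These are the kernel and the cokernel of $G\otimes\Z_{(p)}\to G\otimes\Q$. By \eqref{est},
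\[ \dim_{G\otimes\Z_{(p)}}f\le n-m_p,\qquad\dim_{G\otimes\Q}f\le n-m_p-1. \]
So \eqref{les} gives $\dim_{T_p}f\le n-m_p$ and $\dim_{D_p}f\le n-m_p-1$. By Lemma~\ref{closed}, $\dim_{T_p}X\le n$ and $\dim_{D_p}X\le n-1$. The kernel and the cokernel of $G\to G\otimes R$ are $\bigoplus_{p\in\ell}T_p$ and $\bigoplus_{p\in\ell}D_p$. Applying \eqref{les} once more, we get $\dim_GX\le n$.
\end{proof}

\begin{thm}\label{susp}
Let $f\colon X\to Y$ be a perfect surjection of paracompact spaces and $L$ a $CW$-complex with $\ed(f^{-1}(y)\times Y)\le[L]$ for all $y\in Y$. Then $\ed X\le[\Sigma L]$. If $Y$ is a compactum and $\dim_{\Z_p}Y=\dim_{\Zi}Y$ for all primes $p$, then $\ed X\le[L]$.
\end{thm}

\begin{proof}
The complex $L$ belongs to $\cC(Y)$ and to all $\cC(X_y)$, and so does $\Sigma L$ by Lemma~\ref{union}. By Lemma~\ref{zero} we may assume that $Y$ and some fiber have positive dimension. Then $L$ is connected. Lemmas~\ref{hom} and~\ref{perfect} give $\Sigma L\in\cC_h(X)$, and Theorem~\ref{crit} proves the first assertion.

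Under the additional hypothesis, Lemma~\ref{perfect} gives $L\in\cC_h(X)$. By Lemma~\ref{arc}, $\Omega L$ belongs to $\cC(Y)$ and to all $\cC(X_y)$. It is connected because $\dim Y>0$. Apply Corollary~\ref{loop}.
\end{proof}

\begin{thm}\label{char}
For a connected countable $CW$-complex $M$, conditions {\rm(a)} and {\rm(b)} of the Introduction are equivalent.
\end{thm}

\begin{proof}
Write $c_G=c_G(M)$. We always have $c_{\Z_{(p)}}\le c_{\Z_p}\le c_\Zi$. If $m=c_{\Z_p}$ is finite, then $H_m(M)$ is not $p$-divisible or $H_{m-1}(M)$ has $p$-torsion. So Lemmas~\ref{hom} and~\ref{groups} give $\dim_{\Z_p}Z\le c_{\Z_p}$ whenever $\ed Z\le[M]$.

Assume (b). For a prime $p$ and an integer $1\le k\le c_{\Z_p}$ we have $k\le c_{\Z_{(p)}}$ or $k+1\le c_\Zi$. In the first case apply Lemma~\ref{test} to the fundamental class in $H_k(S^k;\Z_{(p)})$. In the second apply it to a generator of $H_{k+1}(S^k\cup_pe^{k+1};\Zi)$, whose Bockstein generates the $k$-th homology over $\Z_{(p)}$. In both cases all $H_k(P_n;\Z_{(p)})\to H_k(P_0;\Z_{(p)})$ are onto. So the limit $Z_{p,k}$ has $H^k(Z_{p,k};\Zi)\ne0$.

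Let $Z'$ be the one-point compactification of the disjoint union of all $Z_{p,k}$. For $f$ as in (a) put $Y'=Y\sqcup Z'$. Then $\ed Y'\le[M]$ by the countable sum theorem, and $\dim_\Zi Y'=\dim_{\Z_p}Y'=c_{\Z_p}$ for all $p$. If $(*)$ holds, Theorem~\ref{susp} applies to $f\sqcup\mathrm{id}\colon X\sqcup Z'\to Y'$ and gives $\ed X\le[L]$.

Now let $p$ violate (b) and put $m=c_{\Z_p}\ge2$. We show that $\dim_\Zi Z\le m-1$ whenever $\ed Z\le[M]$. The groups $\widetilde H_i(M)$ are $p$-divisible for $i<m$ and have no $p$-torsion for $i<m-1$. If $H_{m-1}(M)$ has $p$-torsion, it has a summand $\Zi$ and we are done. Otherwise $c_{\Z_{(p)}}<m$ implies $c_\Q<m$, so $\dim_\Q Z\le m-1$. Also $H\otimes\Zi\ne0$ for $H=H_m(M)$, because $c_\Zi=m$. So $\Zi$ is a summand of the cokernel of $H\to H\otimes\Q$. Since $\dim_HZ\le m$, the inequality follows from \eqref{les}.

Take $f$ from Lemma~\ref{exotic} and $L=K(\Zi,m)$. Lemma~\ref{closed}, applied to the projection $X_y\times Z\to X_y$, gives $\dim_\Zi(X_y\times Z)\le1+(m-1)$. Thus $(*)$ holds, while $\dim_\Zi X>m$. So (a) fails.
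\end{proof}

\begin{thebibliography}{DRS}

\bibitem[B]{B} A.~K.~Bousfield, \emph{Localization and periodicity in unstable homotopy theory}, J. Amer. Math. Soc. \textbf{7} (1994), 831--873.

\bibitem[BK]{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[BC]{BC} N.~Brodsky and A.~Chigogidze, \emph{Hurewicz theorem for extension dimension}, Topology Appl. \textbf{129} (2003); arXiv:math/0204319.

\bibitem[Ch]{Ch} W.~Chach\'olski, \emph{On the functors $CW_A$ and $P_A$}, Duke Math. J. \textbf{84} (1996), 599--631.

\bibitem[ChV]{ChV} A.~Chigogidze and V.~Valov, \emph{Extension dimension and $C$-spaces}, Bull. London Math. Soc. \textbf{34} (2002), 708--716.

\bibitem[D1]{D1} A.~N.~Dranishnikov, \emph{Extension of mappings into CW-complexes}, Math. USSR-Sb. \textbf{74} (1993), 47--56.

\bibitem[D2]{D2} A.~N.~Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, arXiv:math/0501523.

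\bibitem[DL]{DL} A.~Dranishnikov and M.~Levin, \emph{Dimension of the product and classical formulae of dimension theory}, arXiv:1112.1974.

\bibitem[DRS]{DRS} A.~N.~Dranishnikov, D.~Repov\v s and E.~V.~\v S\v cepin, \emph{Transversal intersection formula for compacta}, Topology Appl. \textbf{85} (1998), 93--117.

\bibitem[DU]{DU} A.~N.~Dranishnikov and V.~V.~Uspenskij, \emph{Light maps and extensional dimension}, Topology Appl. \textbf{80} (1997), 91--99.

\bibitem[DF]{DF} E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem[DFS]{DFS} E.~Dror Farjoun and J.~H.~Smith, \emph{Homotopy localization nearly preserves fibrations}, Topology \textbf{34} (1995), 359--375.

\bibitem[Dy]{Dy} J.~Dydak, \emph{Extension dimension for paracompact spaces}, Topology Appl. \textbf{140} (2004); arXiv:math/0210424.

\bibitem[G]{G} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

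\bibitem[LL]{LL} M.~Levin and W.~Lewis, \emph{Some mapping theorems for extensional dimension}, Israel J. Math. \textbf{133} (2003), 61--76.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton Univ. Press, 2009.

\bibitem[MS]{MS} S.~Marde\v si\'c and J.~Segal, \emph{Shape theory}, North-Holland, 1982.

\bibitem[S]{S} G.~Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES \textbf{34} (1968), 105--112.

\bibitem[T]{T} R.~W.~Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 437--552.

\end{thebibliography}

\end{document}
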